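\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sO{\mathscr{O}}
\newcommand\sV{\mathscr{V}}
\newcommand\fC{\mathfrak{C}}
\newcommand\fK{\mathfrak{K}}
\newcommand\g{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\Cinf{\mathcal{C}^{\infty}}
\renewcommand\H{\mathrm{H}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\RHom{\mathbf{R}\mathrm{Hom}}
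\newcommand\Ban{\mathrm{Ban}}
\newcommand\ban{\mathrm{ban}}
\newcommand\Lban{\mathbf{L}\mathrm{ban}}
\newcommand\pro{\mathrm{pro}}
\newcommand\FrM{\mathrm{FrM}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Un{\mathrm{U}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\CH{\mathrm{CH}}
\newcommand\CC{\mathrm{CC}}
\newcommand\CB{\mathrm{CB}}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\bt{\bullet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that the pro-Banach completion of the algebraic $K$-theory of holomorphic functions is locally the real Deligne complex. A Leray--Hirsch argument on primitive classes takes the place of symmetric spaces and relative Lie algebra homology.
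\end{abstract}

\title{Real Deligne cohomology from $K$-theory, without symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of a theorem of Pridham \cite[Theorem 2.31]{Pri1}. For a Fr\'echet algebra $A$, he defines $K_{\Ban,>0}(A)$ as the universal complex of pro-Banach spaces receiving a smooth map from the connected $K$-theory of $A$. His theorem gives, on any complex manifold $X$, a zigzag of local strict quasi-isomorphisms
\[
 K_{\Ban,>0}(\sO_X)\simeq \bigoplus_{p>0}\R_{X,\cD}(p)^{2p-\bt}.
\]

The idea of our proof can be seen in degree $1$, when $X$ is a point. A smooth homomorphism from $\Cx^{\times}$ to a Banach space amounts to an invariant $1$-form with no period around the unit circle. So the completion of $\Cx^{\times}$ is the cokernel of the map from $\H_1(S^1,\R)$ to the Lie algebra, which is the Deligne complex $\R(1)\to\Cx$. The same description holds in all degrees, once decomposable classes are discarded.

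In outline, let $A$ be the ring of holomorphic functions on a polydisc. Van Est's double complex relates the differentiable cohomology of $\GL(A)$, the cohomology of $\gl(A)$ and the de Rham cohomology of $\GL(A)\simeq\Un$, as though they belonged to the base, total space and fibre of a fibration. The cohomology of the fibre is generated by invariant forms, so the Leray--Hirsch argument gives
\[
 \H^*(\gl(A),V)\cong \H^*_{\mathrm{diff}}(\GL(A),V)\otimes \H^*(\Un,\R).
\]
The doubling map $T(g)=g\oplus g$ acts on these groups, and its eigenvalue $2$ picks out the primitive classes. On that eigenspace the tensor product becomes a direct sum, so the fibration becomes a cofibre sequence. The fibre contributes the lines $\R(p)$, the Lie algebra contributes cyclic homology, and the base contributes $K$-theory:
\[
 \bigoplus_{p>0}\Sigma^{2p-1}\R(p)\to \bigoplus_{p>0}\Sigma^{2p-1}(\Omega^{\bt}/F^p)\to K_{\Ban,>0}(A).
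\]
The cone of the first map is the Deligne complex.

The general route through Lie algebra cohomology and cyclic homology is that of \cite{Pri1}. So are the reduction to polydiscs, the use of $T$ to recognise primitives, and the idea of charting $\GL_n(A)$ by solving a differential equation. The saving comes from the order of operations. In \cite{Pri1} the unitary group is divided out first, and primitives are extracted last, from an equivalence of symmetric algebras. We pass to primitives first, after which dividing out the unitary group just means taking a cone. This removes the following steps (numbered as in \cite{Pri1}):
\begin{itemize}
\item the symmetric space $\Un(n)\backslash\GL_n(A)$, and Haar averaging of homotopies in function spaces (2.12--2.14);
\item relative Lie algebra homology, its complexification, and the analysis of the Hermitian adjoint acting on it (2.15, 2.16, 2.24);
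\item the functorial symmetric algebra model for chains on $B\GL$, obtained from rational homotopy theory, and its counterpart for Lie algebra chains (2.19, 2.20, 2.23).
\end{itemize}
We take from \cite{Pri1} only the framework needed to state the theorem. The results we quote are textbook ones, stated where they are used, and their topological versions are proved here.

Section \ref{foundsn} recalls the definitions, reduces to polydiscs, and introduces a functor $P$ of primitive parts. Section \ref{calcsn} contains the calculation. Proposition \ref{Kprop} expresses $K_{\Ban,>0}$ through group chains, Lemma \ref{LQlemma} treats the Lie algebra, and Proposition \ref{LHprop} is the Leray--Hirsch argument. These combine to give Theorem \ref{cyclicthm}, which is \cite[Theorem 2.25]{Pri1}, and then the main result, Theorem \ref{mainthm}. We do not revisit the discussion of regulators and deloopings which follows that result in \cite{Pri1}.

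The double complex is due to van Est \cite{vE}, and for $\GL_n(\Cx)$ the tensor decomposition above is classical; see \cite{Bur} for its setting in the theory of regulators. Lemma \ref{LQlemma} is the argument of Loday--Quillen \cite{LQ} and Tsygan \cite{Tsy}, and Lemma \ref{HKRlemma} follows Connes' method \cite{Con}, as does \cite[Lemma 2.28]{Pri1}. Our cofibre sequence is modelled on Karoubi's sequence $K^{\mathrm{top}}_{*+1}\to K^{\mathrm{rel}}_*\to K_*$, whose relation to regulators is studied in \cite{Kar,Tam}. Pridham's sequel \cite{Pri2} also avoids symmetric spaces, by appealing to Goodwillie's theorem on nilpotent extensions. It concerns different presheaves, defined on affine schemes or on formal thickenings of manifolds.

\subsection*{Notation}
Complexes are graded homologically, and $\Sigma$ raises degrees by one and negates the differential. The letter $V$ always denotes a real Banach space. For a chain complex $E$, the differential on $\Hom(E,V)$ is precomposition. We put $\R(p)=(2\pi i)^p\R$, and $\sO_X$ is the sheaf of holomorphic functions.

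\tableofcontents

\section{Completions and primitive parts}\label{foundsn}

\subsection{Pro-Banach complexes and $K_{\Ban,>0}$}

The pro-category $\pro(\Ban)$ of real Banach spaces is quasi-abelian, has all limits and colimits, and contains the Fr\'echet spaces as a full subcategory \cite{Pro}.

\begin{definition}
A map of complexes in $\pro(\Ban)$ is a \emph{strict quasi-isomorphism} if, in its cone $E$, the differential induces isomorphisms $E_m/\ker d_m\to\ker d_{m-1}$ for all $m$. For any complex $E$, write $\H^*(E,V)$ for the cohomology of $\Hom(E,V)$.
\end{definition}

\begin{lemma}\label{testlemma}
A map is a strict quasi-isomorphism if and only if it induces isomorphisms on $\H^*(-,\ell^{\infty}(I))$ for all sets $I$. Every quasi-isomorphism of complexes of Fr\'echet spaces is strict.
\end{lemma}
\begin{proof}
The spaces $\ell^{\infty}(I)$ are injective, and every object has a strict monomorphism to a product of them \cite[Proposition 3.3.3]{Pro}. So for the cone $E$, the complexes $\Hom(E,\ell^{\infty}(I))$ are all exact precisely when the maps $\coker d_{m+1}\to E_{m-1}$ are all strict monomorphisms. This restates the definition. For an exact complex of Fr\'echet spaces, these maps are closed embeddings by the open mapping theorem, and the Hahn--Banach theorem gives exactness of $\Hom(E,\ell^{\infty}(I))$.
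\end{proof}

\begin{definition}
The category $\FrM$ has the open subsets of separable Fr\'echet spaces as objects. Its morphisms are the maps taking smooth curves to smooth curves, and we use the calculus of \cite{KM}. For a presheaf $F$ of real vector spaces on $\FrM$, the pro-Banach space $\ban F$ is characterised by
\[
 \Hom(\ban F,V)=\Hom(F,\Cinf(-,V)).
\]
On complexes, $\Lban$ is $\ban$ applied to a functorial projective cofibrant replacement.
\end{definition}

If $F=\R[Z]$ is the linearisation of a representable presheaf, then $\ban F$ is the system of completions of the vector space with basis $Z$, for all seminorms making the map from $Z$ smooth. The general case follows by taking colimits.

An objectwise quasi-isomorphism of cofibrant presheaves is a chain homotopy equivalence. Hence $\Lban$ takes objectwise quasi-isomorphisms to strict quasi-isomorphisms. For the same reason, $\Lban F\to\ban F$ is a strict quasi-isomorphism when $F$ is bounded below and each term is a sum of presheaves $\R[Z]$.

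By the Yoneda lemma, we may specify pro-Banach complexes $E$, and maps between them, through the functors $V\mapsto\Hom(E,V)$. The terms we need have the form
\begin{equation}\label{repeq}
 V\mapsto\{\text{smooth maps } Z\times\fh^q\to V,\text{ multilinear and alternating on }\fh^q\},
\end{equation}
with $Z\in\FrM$ and $\fh$ a separable Fr\'echet space. This functor is represented by $\ban(\R[Z]\otimes\bigwedge^q\Cinf(-,\fh))$. As idempotents split, it is also representable when $Z$ is a smooth retract of an object of $\FrM$, such as $\Un(n)\subset\GL_n(\Cx)$.

\begin{definition}
For a ring $R$, let $K_{>0}(R)$ be the connected cover of its $K$-theory spectrum, and $K_{>0}(R)_{\R}$ the complex of real chains on that spectrum. For a Fr\'echet algebra $A$, put
\[
 \fK(A)(Z):=K_{>0}(\Cinf(Z,A))_{\R},\qquad K_{\Ban,>0}(A):=\Lban\,\fK(A).
\]
\end{definition}

We use a functorial model of $K_{>0}(R)$ in which the plus construction is a natural map from $B\GL(R)$ to the zeroth space. A change of model alters $K_{\Ban,>0}$ only by a natural zigzag of strict quasi-isomorphisms.

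\subsection{Reduction to polydiscs}

Let $X$ be a complex manifold, and $\cB$ the poset of its open subsets which are biholomorphic to a unit polydisc.

\begin{definition}
A presheaf $\sV$ of pro-Banach complexes on $X$ is a \emph{hypersheaf} if $\sV(W)\to\holim\sV(W_{\bt})$ is a strict quasi-isomorphism for all open hypercovers $W_{\bt}\to W$. Write $\RHom_X(\sE,\sV)$ for the derived complex of natural transformations, that is, the homotopy end of $\RHom(\sE(W),\sV(W))$ over open sets $W$. A map of presheaves is a \emph{local strict quasi-isomorphism} if $\RHom_X(-,\sV)$ takes it to a quasi-isomorphism for every hypersheaf $\sV$.
\end{definition}

\begin{lemma}\label{basislemma}
Let $\sE,\sF$ be presheaves of pro-Banach complexes on $X$, whose restrictions to $\cB$ are joined by a zigzag of objectwise strict quasi-isomorphisms. Then $\sE$ and $\sF$ are joined by a zigzag of local strict quasi-isomorphisms.
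\end{lemma}
\begin{proof}
Write $h_W$ for the presheaf represented by an open set $W$. The map $\hocolim_{U\in\cB,\,U\subset W}h_U\to h_W$ is a weak equivalence on each polydisc $U'$, because the poset $\{U\in\cB: U'\subset U\subset W\}$ has a least element if $U'\subset W$ and is empty otherwise. So it is a stalkwise equivalence. Hypersheaves of spaces are local for stalkwise equivalences \cite[Theorem 6.2]{DHI}. Applying this to the spaces of maps from arbitrary complexes into a hypersheaf $\sV$ gives
\[
 \sV(W)\simeq\holim_{U\in\cB,\,U\subset W}\sV(U).
\]
Thus $\sV$ is the homotopy right Kan extension of $\sV|_{\cB}$, and $\RHom_X(\sE,\sV)\simeq\RHom_{\cB}(\sE|_{\cB},\sV|_{\cB})$. A map of presheaves on $X$ is therefore a local strict quasi-isomorphism as soon as it is a strict quasi-isomorphism on each polydisc.

Now extend any presheaf $\sG$ on $\cB$ to $X$ by the bar construction: $\tilde{\sG}(W)$ is the total complex of the simplicial object
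\[
 [k]\mapsto\bigoplus_{W\subset U_0\subset\dots\subset U_k}\sG(U_k),\qquad U_j\in\cB .
\]
When $W\in\cB$, inserting $W$ at the start of each chain shows that the augmentation $\tilde{\sG}(W)\to\sG(W)$ is a homotopy equivalence. So this construction turns the given zigzag into one of local strict quasi-isomorphisms, and the augmentations join its ends to $\sE$ and $\sF$.
\end{proof}

\subsection{Primitive parts}

\begin{definition}
Let $E$ be a complex of vector spaces, presheaves or pro-Banach spaces, with an endomorphism $T$. Define $PE$ to be the cocone of
\[
 \tau\colon\bigoplus_{k\ge0}E\to\bigoplus_{k\ge0}E,\qquad (e_k)_k\mapsto((T-2)e_k-e_{k+1})_k .
\]
Let $\epsilon\colon PE\to E$ be the projection to the summand $k=0$ of the source of $\tau$.
\end{definition}

This is the usual telescope model for derived $(T-2)$-power torsion (cf.\ \cite{GM}). It commutes with $\ban$. Call a graded vector space with an endomorphism $T$ \emph{diagonalisable} if it is a finite sum of eigenspaces in each degree.

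\begin{lemma}\label{Plemma}
\begin{enumerate}
\item If $E$ is a complex of vector spaces with $\H_*(E)$ diagonalisable, then $\epsilon$ identifies $\H_*(PE)$ with the $2$-eigenspace.
\item If $E$ is a pro-Banach complex with $\H^*(E,V)$ diagonalisable, then $\epsilon^*$ maps the $2$-eigenspace isomorphically to $\H^*(PE,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an eigenspace $H$, on which $T-2$ is the scalar $\lambda$. In (1), $\tau$ acts on $\bigoplus_kH$ as $\lambda$ minus a locally nilpotent shift. This is bijective if $\lambda\ne0$, and otherwise surjective with kernel the summand $k=0$. In (2), $\tau$ acts on $\prod_kH$ by $(h_k)\mapsto(\lambda h_k-h_{k-1})$, with $h_{-1}=0$. This is bijective if $\lambda\neq0$, and otherwise injective with cokernel the factor $k=0$. Now use the long exact sequence of the cocone.
\end{proof}

\section{Calculation of $K_{\Ban,>0}$}\label{calcsn}

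Fix $U\in\cB$ and put $A=\sO_X(U)$. We use coordinates $z_1,\dots,z_d$ identifying $U$ with the unit polydisc, but only to check that maps are quasi-isomorphisms. All complexes and maps in our zigzags are functorial in $U$.

\subsection{Group chains and doubling}

\begin{lemma}\label{grouplemma}
The presheaf $Z\mapsto\GL_n(\Cinf(Z,A))$ is represented by a Lie group $G_n$ in $\FrM$, with Lie algebra $\g_n=\Mat_n(A)$. The inclusion $\Un(n)\to G_n$ is a smooth homotopy equivalence.
\end{lemma}
\begin{proof}
Let $\fm\subset A$ be the ideal of the origin and $\xi=\sum z_j\partial/\partial z_j$. Consider
\[
 \chi\colon\GL_n(A)\to\GL_n(\Cx)\times\Mat_n(\fm),\qquad g\mapsto(g(0),\,g^{-1}\xi(g)).
\]
Given $(h,a)$ in the target, solve the linear equation
\[
 \partial_tu(t,z)=u(t,z)\,a(tz)/t,\qquad u(0,z)=h,
\]
whose coefficient is regular at $t=0$. The solution is invertible and holomorphic in $z$, and uniqueness gives $u(t,z)=u(1,tz)$. Hence $(h,a)\mapsto u(1,-)$ is inverse to $\chi$.

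A smooth curve in $A$ is a smooth function on $\R\times U$ which is holomorphic on $U$. Since solutions depend smoothly on parameters, $\chi$ and $\chi^{-1}$ both preserve smooth curves. So the target of $\chi$, which lies in $\FrM$, represents our presheaf. Differentiating $\chi$ at $1$ gives the isomorphism $x\mapsto(x(0),\xi(x))$ on $\Mat_n(A)$, which identifies the Lie algebra. For the last statement, contract $\Mat_n(\fm)$ linearly and use polar decomposition.
\end{proof}

\begin{definition}\label{teldef}
From now on, $n$ runs through the powers of $2$. Define homomorphisms $s,T\colon G_n\to G_{2n}$ by
\[
 s(g)=g\oplus1_n,\qquad T(g)=g\otimes1_2,
\]
so $T$ replaces each entry $a$ by the block $\mathrm{diag}(a,a)$. They preserve unitary groups, and $sT=Ts$. Given complexes $E(n)$ on which $s$ and $T$ induce such commuting maps, write $E$ for the telescope $\cone(1-s\colon\bigoplus_nE(n)\to\bigoplus_nE(n))$, with its endomorphism $T$.
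\end{definition}

If each group $\H^q(E(n),V)$ is eventually constant in $n$, then its stable value is $\H^q(E,V)$, by the Milnor sequence.

\begin{definition}
Let $\fC(n)$ be the presheaf $\R[G_n^{\bt}]$ of real chains on the nerve of $G_n$, and $\bar{\fC}(n)$ its quotient by the term of degree $0$. Put $C(n)=\ban\,\fC(n)$ and $\bar C(n)=\ban\,\bar{\fC}(n)$.
\end{definition}

Thus $\Hom(C(n),V)$ is the complex of differentiable cochains on $G_n$. We write $p$-cochains as smooth functions $c(g_0,\dots,g_p)$ invariant under left translation.

\begin{proposition}\label{Kprop}
There is a natural zigzag of strict quasi-isomorphisms $K_{\Ban,>0}(A)\simeq P\bar C$.
\end{proposition}
\begin{proof}
Put $R=\Cinf(Z,A)$, so $\bar{\fC}(Z)$ computes the reduced homology of $B\GL(R)$. Block sum of matrices, defined by interleaving coordinates, makes $B\GL(R)^+$ a homotopy associative and commutative $H$-space. By the Milnor--Moore theorem, $\H_*(B\GL(R),\R)$ is the free graded-commutative algebra on its primitives, and the Hurewicz map identifies these with $\bigoplus_{m>0}K_m(R)\otimes\R$; see \cite[\S11.2]{Lod}.

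As $T(g)$ is the block sum of $g$ with itself, $T$ acts on homology as the coproduct followed by the product. This is an algebra map which doubles primitives, so it multiplies $k$-fold products of primitives by $2^k$. By Lemma \ref{Plemma}, $\epsilon$ identifies $\H_*(P\bar{\fC}(Z))$ with the primitives.

The plus construction induces a natural map $\bar{\fC}(Z)\to K_{>0}(R)_{\R}$. On primitives, this is the stable Hurewicz isomorphism. Hence $P\bar{\fC}\to\fK(A)$ is an objectwise quasi-isomorphism. By Lemma \ref{grouplemma}, the terms of the bounded below complex $P\bar{\fC}$ are sums of linearised representables. We thus have strict quasi-isomorphisms
\[
 \Lban\,\fK(A)\leftarrow\Lban\,P\bar{\fC}\to\ban\,P\bar{\fC}=P\bar C.\qedhere
\]
\end{proof}

\subsection{Cyclic homology and invariant forms}

\begin{definition}
For $k=\R$ or $\Cx$, let $\CH(A/k)$ be the Hochschild complex formed with completed projective tensor products. It has $A^{\hten_k(m+1)}$ in degree $m$ and differential $b$. Let $\CC(A/k)$ be its quotient by the signed cyclic permutations, and $\CB(A/k)$ the total complex of Connes' $(b,B)$-bicomplex. All three are complexes of Fr\'echet spaces.
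\end{definition}

We use two formal facts. First, for any cyclic vector space in characteristic $0$, the projection $\CB\to\CC$ is a quasi-isomorphism \cite[\S\S2.1, 2.5]{Lod}. Secondly, the map
\[
 \mu\colon\CH_m(A/k)\to\Omega^m(U),\qquad a_0\otimes\dots\otimes a_m\mapsto\tfrac1{m!}\,a_0\,da_1\wedge\dots\wedge da_m
\]
to holomorphic forms satisfies $\mu b=0$ and $\mu B=d\mu$ \cite[\S2.3]{Lod}. It therefore induces the second map in the next lemma, where $\Omega^j$ is placed in degree $-j$ and $F^p=\Omega^{\ge p}$.

\begin{lemma}\label{HKRlemma}
For $k=\R$ and $k=\Cx$, the maps
\[
 \CC(A/k)\leftarrow\CB(A/k)\xrightarrow{\ \mu\ }\bigoplus_{p>0}\Sigma^{2p-2}(\Omega^{\bt}(U)/F^p)
\]
are strict quasi-isomorphisms. Hence so is $\CC(A/\R)\to\CC(A/\Cx)$.
\end{lemma}
\begin{proof}
By Lemma \ref{testlemma} and the column filtration on $\CB$, it suffices to show that $\mu\colon\CH(A/k)\to(\Omega^*(U),0)$ is a quasi-isomorphism.

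Let $\mathrm{Kos}$ be the Koszul complex of the elements $z_j-w_j$ in $A\hten_{\Cx}A=\sO(U\times U)$. Its augmentation to $A$ is a homotopy equivalence of Fr\'echet complexes. For $d=1$ this follows from the operator $f\mapsto(f(z,w)-f(w,w))/(z-w)$, and in general we take a completed tensor power. Consider the maps of bimodule resolutions of $A$
\[
 \mathrm{Kos}\to\mathrm{Bar}(A/\Cx)\leftarrow\mathrm{Bar}(A/\R),
\]
where the bar resolutions are completed, the second map is the projection, and the first sends $e_{j_1}\wedge\dots\wedge e_{j_m}$ to $\sum_{\pi}\sgn(\pi)\,1\otimes z_{j_{\pi1}}\otimes\dots\otimes z_{j_{\pi m}}\otimes1$.

All three resolutions are split by continuous $\R$-linear maps. Their terms are direct summands of free bimodules $A\hten_{\R}E\hten_{\R}A$, because $\Cx$ is a direct factor of $\Cx\otimes_{\R}\Cx$. The usual comparison of projective resolutions therefore shows that both maps are homotopy equivalences of complexes of Fr\'echet bimodules. Dividing by the closed span of commutators gives homotopy equivalences
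\[
 (\Omega^*(U),0)\to\CH(A/\Cx)\leftarrow\CH(A/\R).
\]
The first is a section of $\mu$, and the second commutes with $\mu$.
\end{proof}

\begin{definition}
Let $L(n)$ be the pro-Banach complex for which $\Hom(L(n),V)$ is the complex of left-invariant $V$-valued forms on $G_n$. These are the continuous alternating $\R$-multilinear maps $\g_n^q\to V$.

Let $\theta=g^{-1}dg$ be the Maurer--Cartan form, and $\theta_{ij}$ its entries. For $q>0$, define an invariant $q$-form with values in $\CC_{q-1}(A/k)$ by
\[
 \omega_q=\tfrac1q\tr(\theta^{\otimes q})=\tfrac1q\sum_{i_1,\dots,i_q}\theta_{i_1i_2}\otimes\theta_{i_2i_3}\otimes\dots\otimes\theta_{i_qi_1}.
\]
\end{definition}

We have $d\theta=-\theta^2$. Modulo signed cyclic permutations, each of the $q$ terms of $d\tr(\theta^{\otimes q})$ equals $-\tr(\theta^2\otimes\theta^{\otimes(q-1)})$, and each of the $q+1$ terms of $b\tr(\theta^{\otimes(q+1)})$ equals $\tr(\theta^2\otimes\theta^{\otimes(q-1)})$. Thus $d\omega_q=-b\,\omega_{q+1}$. So the maps $\phi\mapsto\phi(\omega_q)$ define chain maps $L(n)\to\Sigma\CC(A/k)$. These are compatible with $s$, and give
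\[
 \omega\colon L\to\Sigma\CC(A/k).
\]

\begin{lemma}\label{LQlemma}
The group $\H^q(L(n),V)$ is independent of $n>q$. For $q>0$, the operator $T$ is diagonalisable on $\H^q(L,V)$, with eigenvalues among $2,4,\dots,2^q$. The map $\omega^*$ identifies $\H^*(\Sigma\CC(A/\Cx),V)$ with the $2$-eigenspace of $\H^*(L,V)$.
\end{lemma}
\begin{proof}
Writing $\g_n=\Mat_n(\R)\otimes_{\R}A$, the invariant $q$-forms are the alternating elements of
\[
 (\Mat_n(\R)^{\otimes q})^*\otimes\Hom(A^{\hten_{\R}q},V).
\]
The subalgebra $\gl_n(\R)\subset\g_n$ acts semisimply here, through the first factor. By Cartan's formula $\mathcal{L}_x=d\iota_x+\iota_xd$, it acts trivially on cohomology. So the inclusion of the subcomplex $I(n)$ of $\gl_n(\R)$-invariants is a quasi-isomorphism.

For a permutation $\sigma\in S_q$, let $\tr_{\sigma}(m_1,\dots,m_q)$ be the product, over the cycles $(j_1\dots j_l)$ of $\sigma$, of the traces $\tr(m_{j_1}\cdots m_{j_l})$. By the fundamental theorems of invariant theory, for $n\ge q$ the $\tr_{\sigma}$ form a basis for the invariants in $(\Mat_n(\R)^{\otimes q})^*$ \cite[Chapter 9]{Lod}. If $\sigma$ has $c$ cycles, then
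\[
 s^*\tr_{\sigma}=\tr_{\sigma},\qquad T^*\tr_{\sigma}=2^c\tr_{\sigma}.
\]
So $I(n)^q$ is independent of $n\ge q$, and the stable complex is the direct sum of the eigenspaces of $T$, indexed by the number of cycles. This proves the first two statements.

The $2$-eigenspace consists of the alternating elements supported on $q$-cycles. These cycles form a single conjugacy class, and the centraliser of $(1\dots q)$ is the cyclic group it generates. So such an element is determined by the coefficient $\phi$ of $\tr(m_1\cdots m_q)$, and $\phi$ is invariant under signed cyclic permutations. Conversely, any such $\phi$ is this coefficient in $\phi(\omega_q)$. Hence $\omega^*$ is an isomorphism from $\Hom(\Sigma\CC(A/\R),V)$ to the $2$-eigenspace.

It remains to replace $\R$ by $\Cx$. In the proof of Lemma \ref{HKRlemma}, $\CH(A/\R)\to\CH(A/\Cx)$ is a continuous homotopy equivalence, so it induces isomorphisms on $\H^*(-,V)$ for every $V$. The same then holds for $\CB$, by the column filtration, and for $\CC$, by the first formal fact above applied to the cocyclic vector spaces $\Hom(\CH_{\bt}(A/k),V)$.
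\end{proof}

\subsection{The Leray--Hirsch argument}

\begin{definition}
Let $D^{p,q}$ be the space of smooth families $\alpha(g_0,\dots,g_p)$ of $V$-valued $q$-forms on $G_n$, parametrised by $G_n^{p+1}$, which are invariant under simultaneous left translation of the parameters and the form. This is a double complex, with the de Rham differential $d$ and with
\[
 (\delta\alpha)(g_0,\dots,g_{p+1})=\sum_j(-1)^j\alpha(g_0,\dots,\widehat{g_j},\dots,g_{p+1}).
\]
Define pro-Banach complexes $D(n)$ and $J(n)$ by letting $\Hom(D(n),V)$ be the total complex, with differential $\delta+(-1)^pd$, and $\Hom(J(n),V)$ the de Rham complex of $V$-valued forms on $\Un(n)$.
\end{definition}

Both exist by \eqref{repeq}: evaluating forms at $1\in G_n$ identifies $D^{p,q}$ with the smooth maps $G_n^{p+1}\times\g_n^q\to V$ which are multilinear and alternating on $\g_n^q$. There are three natural maps
\[
 D(n)\to L(n),\qquad D(n)\to C(n),\qquad r\colon J(n)\to D(n),
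\]
all compatible with $s$ and $T$. The first is dual to the inclusion of invariant forms in $D^{0,\bt}$, as constant families. The second is dual to the inclusion of cochains in $D^{\bt,0}$, as families of constant functions. Finally, $r^*$ vanishes on $D^{p,\bt}$ for $p>0$, and sends $\alpha\in D^{0,\bt}$ to $\alpha(1)|_{\Un(n)}$.

On $\Un(n)$, the closed forms $(2\pi i)^{-p}\tr(\theta^{2p-1})$ are real, since $\theta$ is skew-Hermitian and reversing $2p-1$ factors has sign $(-1)^{p-1}$. It is classical that $\H^*(\Un(n),\R)$ is the exterior algebra on those with $1\le p\le n$ \cite[Chapter VI]{GHV}. They extend to closed left-invariant real forms
\[
 x_p=\mathrm{Re}\big((2\pi i)^{-p}\tr(\theta^{2p-1})|_{z=0}\big)
\]
on $G_n$, with $s^*x_p=x_p$ and $T^*x_p=2x_p$. Let $\Lambda$ be the exterior algebra on symbols $x_1,x_2,\dots$ of degrees $1,3,\dots$, with $T$ acting as the algebra map which doubles them.

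\begin{proposition}\label{LHprop}
There are $T$-equivariant isomorphisms
\[
 \H^*(L,V)\cong\H^*(D,V)\cong\H^*(C,V)\otimes\Lambda,\qquad\H^*(J,V)\cong V\otimes\Lambda.
\]
The first is induced by $D\to L$, the map $D\to C$ induces the inclusion of $\H^*(C,V)\otimes1$, and $r^*$ is the projection to $\H^0(C,V)\otimes\Lambda=V\otimes\Lambda$.
\end{proposition}
\begin{proof}
Fix $q$, and augment the complex $(D^{\bt,q},\delta)$ by the invariant $q$-forms. It is then contracted by the operator $\kappa$ whose value at $y\in G_n$ is
\[
 (\kappa\alpha)(g_0,\dots,g_{p-1})_y=\alpha(y,g_0,\dots,g_{p-1})_y.
\]
So $\H^*(L(n),V)\cong\H^*(D(n),V)$.

Now fix $p$. Setting $g_0=1$ identifies $(D^{p,\bt},d)$ with the complex of smooth families of forms on $G_n$ parametrised by $G_n^p$. The homotopy formula for forms involves only an integral over $[0,1]$, so it holds for families. By Lemma \ref{grouplemma}, restriction to $\Un(n)$ is therefore a quasi-isomorphism. The Poincar\'e lemma and Mayer--Vietoris induction over a finite good cover of $\Un(n)$, as in \cite[\S5]{BT}, then show that the cohomology is
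\[
 \Cinf(G_n^p,V)\otimes\H^*(\Un(n),\R).
\]
The case $p=0$ also computes $\H^*(J(n),V)$.

Since the $x_j$ are closed and invariant, multiplication defines a map of double complexes
\[
 \Hom(C(n),V)\otimes\Lambda\to D^{\bt,\bt},\qquad c\otimes x\mapsto c\cdot x,
\]
compatible with $s$ and $T$. We have just seen that it is an isomorphism on $d$-cohomology in degrees $q\le2n$. It is thus an isomorphism on total cohomology in degrees below $2n$. By Lemma \ref{LQlemma}, each group $\H^m(D(n),V)$ is eventually constant in $n$, and hence so is its summand $\H^m(C(n),V)$. We may therefore pass to telescopes. The descriptions of the maps hold already on cochains.
\end{proof}

\subsection{The Deligne complex}

\begin{definition}
Put $S=\bigoplus_{p>0}\Sigma^{2p-1}\R(p)$. Define a chain map $\iota\colon S\to\Sigma\CC(A/\Cx)$ by sending $a\in\R(p)$ to $a\cdot1^{\otimes(2p-1)}$.
\end{definition}

\begin{theorem}\label{cyclicthm}
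There is a zigzag of strict quasi-isomorphisms
\[
 K_{\Ban,>0}(A)\simeq\cone\big(\iota\colon S\to\Sigma\CC(A/\Cx)\big),
\]
functorial in $U\in\cB$.
\end{theorem}
\begin{proof}
Put $M=\cone(r\colon J\to D)$. By Proposition \ref{Kprop}, it suffices to construct natural strict quasi-isomorphisms
\[
 P\bar C\leftarrow PM\to\cone(\iota).
\]

The map $r^*$ kills cochains of positive degree, so $D\to\bar C$ extends by zero to a $T$-equivariant map $M\to\bar C$. By Proposition \ref{LHprop}, $r^*$ is surjective on cohomology and
\[
 \H^*(M,V)=\H^{>0}(C,V)\otimes\Lambda .
\]
Our map induces the inclusion of $\H^*(\bar C,V)=\H^{>0}(C,V)\otimes1$. Now $\H^{>0}(C,V)$ is a $T$-stable subspace of $\H^{>0}(L,V)$, so by Lemma \ref{LQlemma} it is diagonalisable with eigenvalues at least $2$. The same is true of $\Lambda^{>0}$. Hence $\H^*(M,V)$ is diagonalisable, and the eigenvalues on $\H^{>0}(C,V)\otimes\Lambda^{>0}$ are at least $4$. Thus $M\to\bar C$ induces an isomorphism of $2$-eigenspaces. By Lemmas \ref{Plemma} and \ref{testlemma}, $PM\to P\bar C$ is a strict quasi-isomorphism.

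On $\Un(n)$, the entries of $\theta$ take values in $\Cx\subset A$. So $\omega_q$ restricts to $\frac1q\tr(\theta^q)\cdot1^{\otimes q}$. For even $q$ this is zero. For $q=2p-1$ it is $\iota(\eta_p)$, where
\[
 \eta_p=\tfrac{(2\pi i)^p}{2p-1}\,x_p|_{\Un(n)}
\]
is a closed $\R(p)$-valued form. These forms define a map $\eta\colon J\to S$, and a strictly commutative square
\[
 \xymatrix{J\ar[r]^-{r}\ar[d]_{\eta}&D\ar[d]^{\omega}\\ S\ar[r]^-{\iota}&\Sigma\CC(A/\Cx).}
\]
Here the right-hand map passes through $L$. Both vertical maps identify the cohomology of their target with the $2$-eigenspace in the cohomology of their source. For $\omega$ this follows from Lemma \ref{LQlemma} and Proposition \ref{LHprop}. For $\eta$ it holds because the $2$-eigenspace of $\Lambda$ is spanned by the $x_p$.

Taking $2$-eigenspaces is exact on diagonalisable spaces. So by the five lemma, the induced map $M\to\cone(\iota)$ identifies $\H^*(\cone(\iota),V)$ with the $2$-eigenspace of $\H^*(M,V)$. By Lemmas \ref{Plemma} and \ref{testlemma}, its composite with $\epsilon\colon PM\to M$ is a strict quasi-isomorphism.
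\end{proof}

\begin{definition}
The real Deligne complex $\R_{X,\cD}(p)$ is the cocone of $\R(p)\to\Omega_X^{\bt}/F^p$, with the usual Fr\'echet topologies. We write $\R_{X,\cD}(p)^{2p-\bt}$ for the chain complex whose term of degree $m$ is $\R_{X,\cD}(p)^{2p-m}$.
\end{definition}

\begin{theorem}[Pridham]\label{mainthm}
On every complex manifold $X$, the presheaves of pro-Banach complexes
\[
 K_{\Ban,>0}(\sO_X)\qquad\text{and}\qquad\bigoplus_{p>0}\R_{X,\cD}(p)^{2p-\bt}
\]
are joined by a zigzag of local strict quasi-isomorphisms.
\end{theorem}
\begin{proof}
By Lemma \ref{basislemma} and Theorem \ref{cyclicthm}, it suffices to compare $\cone(\iota)$ with the Deligne complex, functorially in $U\in\cB$.

For the algebra $\Q$, the map $\CB(\Q)\to\CC(\Q)$ is a quasi-isomorphism to a complex with zero differential. So we can choose, once and for all, cycles $u_p\in\CB_{2p-2}(\Q)$ lifting $1^{\otimes(2p-1)}$. Then $a\mapsto au_p$ defines a natural lift $\tilde\iota\colon S\to\Sigma\CB(A/\Cx)$ of $\iota$. The image $\mu(u_p)$ is a rational constant $c_p$ in the summand $\Omega^{\bt}/F^p$, and $c_p\neq0$ by Lemma \ref{HKRlemma} for $A=\Cx$.

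Lemma \ref{HKRlemma} now gives natural strict quasi-isomorphisms
\[
 \cone(\iota)\leftarrow\cone(\tilde\iota)\to\bigoplus_{p>0}\Sigma^{2p-1}\cone\big(\R(p)\xrightarrow{\ c_p\ }\Omega^{\bt}(U)/F^p\big).
\]
Rescaling $\R(p)$ by $c_p$ identifies the last complex with $\bigoplus_{p>0}\R_{X,\cD}(p)^{2p-\bt}(U)$.
\end{proof}

\end{document}
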